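\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem*{Th-non}{Theorem}
\newtheorem*{Prop-non}{Proposition}
\newtheorem*{Ex-non}{Example}
\newtheorem*{Note}{Note}

\title{Instability of torus fibrations over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An oriented $2$-torus bundle over a closed oriented surface of nonzero Euler characteristic is shown to be $C^1$ stable, as a foliation, exactly when its monodromy is finite. This settles the oriented case of a problem of Bonatti. For unipotent monodromy it is also shown that the instability cannot be produced by commuting vector fields on the base.
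\end{abstract}

\maketitle

\section{Intrigue}

Here is the first half of Theorem~\ref{th:main}.

\begin{Th-non}
If an oriented $2$-torus bundle over a closed oriented surface of genus at least two has infinite monodromy, then its foliation by fibers is a $C^1$ limit of foliations having no compact leaf.
\end{Th-non}

With finite monodromy some compact leaf always survives, so this classifies the stable bundles (Theorem~\ref{th:class}). The delicate case is unipotent monodromy, where the analogous problem for vector fields has the opposite answer. Sections~\ref{sec:intro} and~\ref{sec:results} explain this, and section~\ref{sec:questions} lists what is left undecided.

\section{Introduction}\label{sec:intro}

The fibers of a bundle with compact fiber form a foliation. The \concept{stability problem} asks whether every nearby foliation still has a compact leaf.

For oriented circle bundles the answer is yes when the base is closed and has nonzero Euler characteristic, by theorems of Seifert \cite{Sei} and Fuller \cite{Ful}. Langevin and Rosenberg treated fibers with first Betti number zero \cite{LR}, and Bonatti and Haefliger studied first Betti number one \cite{BH}. The next case is that of a $2$-torus over a surface.

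Perturbations of a product $S\times T^2$ correspond to pairs of commuting diffeomorphisms of $S$ near the identity. Lima proved that commuting vector fields on a closed surface with $\chi(S)\neq0$ have a common zero \cite{Lim}. Bonatti, confirming a conjecture of Rosenberg, proved the analogue for diffeomorphisms $C^1$ close to the identity, and with it the stability of torus fibrations with trivial monodromy \cite{Bo89,Bo90}.

The problem for general monodromy is posed by Bonatti in the problem list \cite[sec.~4]{NY}. There he proposes building perturbations from commuting vector fields that are equivariant under the monodromy and have no common zero, and he asks when such fields exist \cite[Question~4.3]{NY}. He reports a $C^1$ example when the monodromy group is generated by one hyperbolic matrix. That is the closest earlier result known to the author.

The present paper treats every monodromy in $SL_2(\Z)$. The results are stated in section~\ref{sec:results} and the construction occupies section~\ref{sec:proof}.

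\section{Results}\label{sec:results}

Throughout, $S$ is a closed connected oriented surface with $\chi(S)\ne0$, and $\pi\colon E\to S$ is a smooth bundle with oriented fiber $T^2$ and monodromy $\rho\colon\pi_1S\to SL_2(\Z)$. A \concept{foliation} is an integrable $C^1$ field of $2$-planes on $E$, and closeness of foliations means closeness of plane fields. The foliation $\F$ by fibers is \concept{$C^1$ stable} if every foliation in some $C^1$ neighborhood of $\F$ has a compact leaf. A matrix $A\in SL_2(\Z)$ is \concept{hyperbolic} if $|\operatorname{tr}A|>2$.

\begin{Th}\label{th:main}
If $\rho$ has infinite image, then every $C^1$ neighborhood of $\F$ contains a foliation without compact leaves. If the image contains a hyperbolic matrix, then every $C^\infty$ neighborhood of $\F$ contains a $C^\infty$ foliation without compact leaves.
\end{Th}

Bonatti's theorem says that $\F$ is $C^1$ stable if $\rho$ is trivial \cite{Bo90}. Passing to a finite cover of $S$ extends this to finite $\rho$. Theorem~\ref{th:main} supplies the converse.

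\begin{Th}\label{th:class}
$\F$ is $C^1$ stable if and only if $\rho$ has finite image.
\end{Th}

\begin{Ex-non}
The Heisenberg nilmanifold is a torus bundle over the circle with monodromy $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Its pullback by a smooth map $S\to S^1$ is $C^1$ stable if and only if that map is null-homotopic.
\end{Ex-non}

An \concept{equivariant family} is a linear map $v\mapsto X_v$ from $\R^2$ to commuting vector fields on the universal cover of $S$ such that $\gamma_*X_v=X_{\rho(\gamma)v}$ for all $\gamma\in\pi_1S$. The second assertion of Theorem~\ref{th:main} is proved by constructing a smooth equivariant family with no common zero. That method cannot reach the example.

\begin{Prop-non}
If $\rho$ is unipotent, then every $C^1$ equivariant family has a common zero.
\end{Prop-non}

\begin{proof}
Choose a basis $e_1,e_2$ with $e_1$ invariant, so that $X=X_{e_1}$ descends to $S$. There is a smooth function $s$ on the universal cover such that $ds$ and $W=X_{e_2}+sX$ also descend, and $[W,X]=-ds(X)X$.

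Suppose that $W\ne0$ wherever $X=0$. On $\{W\neq0\}$ choose a smooth field $J$ making $(W,J)$ a positive frame, and write $X=cW+NJ$. On compact sets the bracket relation gives
\[
Wc=-c^2ds(W)+O(|N|),\qquad WN=O(|N|).
\]
Let $\psi$ be a smooth function with compact support in $\{W\ne0\}$ that equals $1$ near $\{X=0\}$. Let $g\ge 0$ be smooth, supported in $(1,2)$ and of integral $1$, and put $g_\delta=\delta^{-1}g(\cdot/\delta)$. For small $\delta,\eta>0$, the Poincar\'e--Hopf theorem and the integral formula for degree give
\[
\chi(S)=\int\psi\,g_\delta(c)\,g_\eta(N)\,(Wc\cdot JN-WN\cdot Jc)\,dm,
\]
where $dm(W,J)=1$. As $\eta\to0$ the functions $Ng_\eta(N)$ stay bounded and tend to zero pointwise, so the $O(|N|)$ terms disappear. In the remaining term, $g_\eta(N)JN$ is the $J$-derivative of a function with values in $[0,1]$. Integration by parts yields
\[
|\chi(S)|\le\int\bigl|\operatorname{div}\bigl(\psi\,ds(W)\,c^2g_\delta(c)J\bigr)\bigr|\,dm\le C\,m\bigl(\operatorname{supp}\psi\cap\{\delta<c<2\delta\}\bigr).
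\]
The right side tends to zero with $\delta$, contradicting $\chi(S)\ne0$.
\end{proof}

\begin{Note}
By Lemma~\ref{lem:curve}, a monodromy with no hyperbolic matrix becomes unipotent on a finite cover. Thus a $C^1$ equivariant family with no common zero exists exactly when the monodromy contains a hyperbolic matrix. This criterion differs from that of Theorem~\ref{th:class}.
\end{Note}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Assume that $\rho$ has infinite image, so that $S$ has genus $g\ge2$. Call the situation \concept{hyperbolic} if the image contains a hyperbolic matrix and \concept{parabolic} otherwise.

The base will be cut into ideal triangles that spiral onto closed curves, as in Thurston's description of hyperbolic surfaces. In the hyperbolic case each triangle carries an action of $\R^2$. In the parabolic case one of the generating fields has to vanish somewhere off the closed curves, and vanishing along a whole spiral is incompatible with $C^1$ regularity. Letting the field depend on the fiber coordinate breaks such a spiral into isolated zeros. These are then confined to small plugs, a device going back to Wilson \cite{Wil}.

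\subsection{Systems}

Let $\Lambda$ be the local system of first homology groups of the fibers, and let $V=\Lambda\otimes\R$. The structure group of $E$ reduces to $T^2\rtimes SL_2(\Z)$ \cite{EE}, so each locally constant section $v$ of $V$ defines a vertical field $\p_v$. Given a disk $\Delta\subset S$, choose a connection that is invariant under these fields and flat outside $\Delta$. This is possible because $S\setminus\Delta$ retracts to a graph. Local trivializations outside $\Delta$ will always be flat.

A \concept{system} is a linear assignment $v\mapsto X_v$ of horizontal fields such that the fields
\[
Z_v=\p_v+X_v
\]
commute for locally constant $v$. The $Z_v$ span a foliation, which is close to $\F$ if the system is small. Commuting fields on the base lift to a system provided that they are collinear over $\Delta$, since the curvature then vanishes on each pair of them.

\subsection{Cutting up the base}

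Call a simple closed curve \concept{good} if its monodromy has trace $>2$ in the hyperbolic case, or is unipotent and nontrivial in the parabolic case. The next lemma is in the spirit of the handle arguments in \cite{GKM}.

\begin{Lem}\label{lem:curve}
There is a nonseparating good curve. In the parabolic case $\rho$ preserves a rational line.
\end{Lem}

\begin{proof}
If simple loops $a,b$ cross once, then $a^mb$ and $ab^m$ are freely homotopic to nonseparating simple curves. View $S$ as a $4g$-gon with opposite sides identified. Joining midpoints of opposite sides gives generators of $\pi_1S$, any two of which cross once. Let $A_i$ be their monodromies. Since $SL_2(\Z)$ acts on a tree with finite stabilizers, some $A_i$ or $A_iA_j$ has infinite order \cite[I.6.5]{Ser}.

If $A$ has infinite order and trace $\pm2$, then $\operatorname{tr}(A^mB)$ is unbounded unless $B$ preserves the eigenline of $A$. When $A=A_iA_j$ with $A_i,A_j$ of finite order, $A_j$ does not preserve that line, because otherwise $A_j=\pm I$. So there is a nonseparating simple curve with monodromy $A$ of infinite order such that either $A$ is hyperbolic, or $\operatorname{tr}A=\pm2$ and $\rho$ preserves the eigenline of $A$. In the second case every value of $\rho$ is unipotent up to sign.

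Suppose that $\operatorname{tr}A<0$, and let $B$ be the monodromy of a loop crossing the curve once. In the second case some $A^mB$ is unipotent and nontrivial. In the first case $\operatorname{tr}(A^mB)=(-1)^m(c_1\mu^m+c_2\mu^{-m})$ with $\mu>1$. This exceeds $2$ for some $m\in\Z$ unless $c_1=c_2=0$, and then $B^2=-I$ and $AB^2=-A$.
\end{proof}

A lift of a good curve to the universal cover has four \concept{colors}. In the hyperbolic case a color is a ray $\R_+e_1\subset V$ of eigenvectors of its monodromy. In the parabolic case a color is such a ray together with a side $\R e_1+\R_+e_2$ of the invariant line. To color a side of a good curve is to choose colors equivariantly for all lifts of that side.

A color orients the curve. Namely, the positive deck translation $T$, with $T_*\p_v=\p_{Av}$, is required to satisfy $Ae_1=\mu e_1$ with $\mu>1$ in the hyperbolic case, and $Ae_2-e_2\in\R_+e_1$ in the parabolic case.

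\begin{Lem}\label{lem:cut}
There is a finite union $\Gamma$ of disjoint good curves, with colored sides, such that:
\begin{enumerate}
\item the two sides of each curve have the same ray;
\item one component $\Sigma$ of $S\setminus\Gamma$ has an ideal triangulation in which the two ends of every lifted edge have different colors;
\item every other component is an annulus whose ends have different rays.
\end{enumerate}
\end{Lem}

The flips used below resemble those in \cite[sec.~9]{AB}.

\begin{proof}
Cut $S$ along the curve of Lemma~\ref{lem:curve} to get $\Sigma$. The first goal is to color the ends so that at least three colors occur in the universal cover of $\Sigma$. If $\rho(\pi_1\Sigma)$ moves some color of the first end, use that color, and if its orbit has only two elements give the second end a color outside the orbit.

Otherwise $\rho(\pi_1\Sigma)$ fixes all four colors. It is then infinite cyclic, and every simple curve in $\Sigma$ with nontrivial monodromy is good. Either a given nonseparating curve in $\Sigma$ or its band sum with a loop around one end has nontrivial monodromy. Cut along that curve too, and give the four ends of the new $\Sigma$ different colors.

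Whenever the two sides of a curve have received different rays, replace it by two parallel copies. This arranges (1) and (3).

Call an edge bad if its ends have the same color, and take an ideal triangulation of $\Sigma$ with the fewest bad edges. A triangle has $0$, $1$ or $3$ bad sides. If it has exactly one, that side is shared with another triangle. Flipping it must give a bad edge, so the two triangles form a quadrilateral with two alternating colors. Hence triangles with three bad sides are adjacent only to each other, and by connectedness there are none.

So $\Sigma$ is tiled by three-colored triangles and two-colored quadrilaterals. Adjacent lifted quadrilaterals have the same two colors. Therefore, if there are any quadrilaterals, one of them is adjacent to a triangle. Retriangulating their union from the vertex of the third color removes a bad edge, a contradiction.
\end{proof}

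\subsection{Bands, hexagons and collars}

Remove thin open annuli around the curves of $\Gamma$. What remains is the \concept{core} $S_0$, and the closed annuli between $\p S_0$ and $\Gamma$ are the \concept{collars}. Thickening the edges of the triangulation divides $\Sigma\cap S_0$ into rectangles and hexagons.

The rectangles and the annular components of $S_0$ are \concept{bands}. A band has coordinates $(\tau,y)$ with $|\tau|\le1$, where $\tau=\pm1$ on $\p S_0$. For any smooth covectors $\ell_y\in V^*$ the fields
\begin{equation}\label{eq:band}
X_v=\ell_y(v)\,\p_\tau
\end{equation}
commute and are collinear. The disk $\Delta$ is placed inside a band.

Hexagons are modeled on a variant of the toric picture of planar $\R^2$-actions (cf.\ \cite{ZM}). Take three affinely independent linear forms $p_i$ on a plane, and remove the three sectors $\{p_i-p_j>1,\ p_i-p_k>1\}$ with their corners rounded convexly. The outward conormals of the $i$th boundary arc are nonnegative combinations of $p_i-p_j$ and $p_i-p_k$. The remaining region has three ends, each a half-strip $|p_i-p_j|\le1$. On this half-strip use the coordinates $\tau=p_i-p_j$ and $y=1/\log p$, where $p$ is a linear form tending to $+\infty$, and add the segment $y=0$.

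The result is a hexagon. Every constant field $v$ extends smoothly to it and agrees with $(p_i-p_j)(v)\p_\tau$ to infinite order along the added segment. So it glues smoothly to \eqref{eq:band} if $\ell_y=p_i-p_j$ near that side of the band.

For a collar, let $y$ parametrize its boundary circle in $S_0$ and let $\vartheta$ parametrize its curve in $\Gamma$, both with period $1$ and oriented by the color. The parameters $\vartheta$ used on the two sides of a curve agree up to sign. Choose a smooth $\sigma$ with $\sigma(y+1)=\sigma(y)+1$ and $\sigma(y)\ge y+3$. The collar is modeled on $\{\vartheta\ge\sigma(y)\}$ modulo $T(\vartheta,y)=(\vartheta+1,y+1)$. Put
\[
x=\vartheta-\sigma(y),\qquad u=\vartheta-y,\qquad h=\frac1{\log u},\qquad\varrho=\frac1{u\log^2u}.
\]
The curve of $\Gamma$ is added as the circle $h=0$, and $(\vartheta,\pm h)$ are smooth coordinates across it. Write $\p_x$ for differentiation at fixed $y$ and $\p_y$ for differentiation at fixed $\vartheta$. In the coordinates $(\vartheta,h)$,
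\begin{equation}\label{eq:frame}
\p_x=\p_\vartheta-h^2e^{-1/h}\p_h,\qquad\p_y=\varrho\,\p_h.
\end{equation}

Each collar is attached to the core along a transverse field specified below. By uniqueness of collar neighborhoods, the assembled surface is diffeomorphic to $S$ by a map isotopic to the evident homeomorphism, and it is identified with $S$ in this way.

\subsection{The hyperbolic case}

Over each hexagon choose an inner product on $V$. Let $v_1,v_2,v_3$ be the unit vectors on the three rays, and use the model in the plane $V$ with $p_i=\langle v_i,\cdot\rangle$ and $X_v=v$. The $v_i$ are distinct, so the $p_i$ are affinely independent and $(p_i-p_j)(v_i)>0$.

On each band require $\ell_y$ to be positive on the ray at $\tau=1$ and negative on the ray at $\tau=-1$. This condition is convex, is satisfiable because the rays differ, and already holds next to the hexagons. So smooth commuting fields are obtained on $S_0$, and along each lifted boundary circle with ray $\R_+e_1$ the field $X_{e_1}$ points outward.

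Attach the collar so that this field continues as $X_{e_1}=\mu^{-\vartheta}\p_x$, which satisfies $T_*X_{e_1}=\mu X_{e_1}$. Let $Ae_2=\mu^{-1}e_2$, and extend $X_{e_2}$ by invariance under the flow of $X_{e_1}$. Equivariance gives
\[
X_{e_2}=\mu^{2y}a_1(y)X_{e_1}+\mu^ya_2(y)\p_y
\]
with $a_1,a_2$ periodic. Since $y=\vartheta-e^{1/h}$, this field vanishes to infinite order at $h=0$, while $X_{e_1}$ agrees there with $\mu^{-\vartheta}\p_\vartheta$ to infinite order. The other side of the curve has the same ray, so the fields are smooth on $S$. The systems $\e X_v$ tend to zero in the $C^\infty$ topology with $\e$. Compact leaves are excluded in section~\ref{sec:leaves}.

\subsection{The parabolic case: core and background}

Three small parameters are chosen in the order $\e$, $\kappa$, $r$, with one value of $r$ for each curve of $\Gamma$. Constants in $O(\cdot)$ and $\asymp$ depend on none of them. Those in $O_\e(\cdot)$ may depend on $\e$, and those in $O_\kappa(\cdot)$ on $\e$ and $\kappa$. The goal is a system of $C^1$ size $O(\e)$. Fix a smooth $\beta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

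There are only two rays, so each triangle has exactly one side whose ends share a ray. These sides pair off the triangles. Omit the corresponding bands, so that the hexagons pair off into octagons.

Model both halves of an octagon in the $(s,t)$-plane, with $p_0=-s$ and $p_\pm=\pm t$ and with rounding symmetric in $t$. On the half-strip where $s\to+\infty$, replace the coordinate $y$ by $w=(2s)^{-1/2}$ in one half and $w=-(2s)^{-1/2}$ in the other, and glue along $w=0$. Then $\p_t$ and $\p_s=-w^3\p_w$ are smooth. The octagon meets $\p S_0$ in two \concept{$0$-arcs}, a \concept{$+$-arc} and a \concept{$-$-arc}.

Over the octagon choose a basis $f_1,f_2$ of $\Lambda$ such that the $\pm$-arc has the color determined by $(f_1,\pm f_2)$. The $0$-arcs have the ray of $-f_1$. Let $\phi\in\R/\Z$ be a fiber coordinate with $\p_{f_1}\phi=0$ and $\p_{f_2}\phi=1$. Define
\begin{equation}\label{eq:oct}
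X_{f_1}=\e\kappa\bigl(\p_s+\beta(s-s_0)\,b(t/\e-\phi)\,\p_t\bigr),\qquad X_{f_2}=\e\p_t,
\end{equation}
where $s_0$ is large enough that $\{s\ge s_0\}$ lies in the glued half-strips, and
\[
b(\psi)=\frac{\sin^32\pi\psi}{1+\cos^22\pi\psi}.
\]
This is a system because $Z_{f_2}(t/\e-\phi)=0$.

The two ends of each band have opposite rays. Let $f\in\Lambda$ be the primitive vector on the ray at $\tau=1$. The covectors prescribed by adjacent octagons satisfy $\ell(f)=\e\kappa$. Interpolate them convexly, keeping them constant near the sides. On an annular band use $\e\kappa$ times a fixed family of covectors taking the value $1$ on $f$. This gives a system of $C^1$ size $O(\e+\kappa)$ over $S_0$.

Attach the collars so that $\p_x$ continues the outward field equal to $\pm\p_\tau$ on bands, $-\p_s$ on $0$-arcs and $\pm\p_t$ on $\pm$-arcs. Take $\sigma$ constant near each arc of an octagon. In a given collar let $e_2\in\Lambda$ generate $\Lambda/(\Lambda\cap\R e_1)$, and normalize $e_1=Ae_2-e_2$. Then $e_1$ is $d$ times a primitive vector for some $d\ge1$. Put $k=\kappa d$.

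The sections $e_1$ and $e_2+\vartheta e_1$ form a smooth frame of $V$ over the collar, so a system is described there by
\[
U=X_{e_1},\qquad W=X_{e_2}+\vartheta X_{e_1}.
\]
Away from the $\pm$-arcs, the system on the core has near $\p S_0$ the form
\[
U=\e k\p_x,\qquad W=\e\bigl(q\p_x+N(y)\p_y\bigr),\qquad q=q_0(y)+kx.
\]
Here $q_0$ and $N$ are periodic, they and their derivatives are $O(1)$, and $N$ vanishes off the $0$-arcs. On both sides of a $\pm$-arc, $q_0$ is the same constant $1+O(\kappa)$. Extend $q_0$ across the arc by this constant, and $N$ by zero.

Fix $C_0\ge1+\sup|q_0|$, independent of the parameters, and put
\[
\omega=1-(1-r)\beta(x),\qquad\zeta=\beta(\kappa x-C_0),\qquad D=1-\zeta+\zeta q\asymp1+\kappa u.
\]
The \concept{background} on the collar is
\begin{equation}\label{eq:back}
U=\frac{\e k}D\bigl(\omega\p_x-\zeta N\p_y\bigr),\qquad W=\frac\e D\bigl(\omega q\p_x+(1-\zeta)N\p_y\bigr).
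\end{equation}
To see that this is a system, note that $q/k-\vartheta$ depends only on $y$ and that
\begin{equation}\label{eq:dual}
\e\omega\p_x=\frac{1-\zeta}kU+\zeta W,\qquad\e N\p_y=X_{e_2}-\Bigl(\frac qk-\vartheta\Bigr)X_{e_1}.
\end{equation}
On the interior of $\{N=0\}$ the second identity gives commutation. Where $N\ne0$ the function $\sigma$ is constant. So, in the frame $X_{e_1},X_{e_2}$, the coefficients of $\p_x$ depend only on $x$ and those of $\p_y$ only on $y$. The dual coframe is therefore closed. Commutation holds everywhere by continuity.

By \eqref{eq:frame}, the pointwise $C^1$ size of $a_1\p_x+a_2\p_y$ is at most a constant times
\begin{equation}\label{eq:norm}
|a_1|+|\p_xa_1|+\frac{|\p_ya_1|}\varrho+|\p_\phi a_1|+\frac{|a_2|}u+\varrho|\p_xa_2|+|\p_ya_2|+\varrho|\p_\phi a_2|.
\end{equation}
The $\p_y$ terms of \eqref{eq:back} contribute $O(\e/D)$. The $\p_x$ terms contribute $O(\e)$ for $x\le1$ and $O_\kappa(r)$ for $1\le x\le(C_0+1)/\kappa$. Beyond that range $W=\e r\p_x$, and the $\p_x$ term of $U$ contributes $O_\kappa(ru^{-1}\log^2u)$.

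So for small $r$ the background has size $O(\e)$. It extends to $h=0$ as a $C^1$ system, with the $1$-jet of $X_{e_1}=0$, $X_{e_2}=\e r\p_\vartheta$. On the other side of the curve, $\vartheta$ and $e_2$ can be taken both unchanged or both negated, so the two jets agree.

The background matches the core except along the $\pm$-arcs. It remains to correct it behind those arcs.

\subsection{The plug}

Since $b$ is odd, negating $t$, $f_2$ and $\phi$ exchanges the two kinds of arc, so consider a $+$-arc. If $y$ and $\sigma$ are chosen suitably, there is an affine function $z$ of $y$ such that the arc lies in $|z|<1$, while $\sigma$ and $q_0$ are constant and $N=0$ on $|z|\le2$. The strips $|z|\le2$ of the collar are the \concept{ribbons}, and they may be taken pairwise disjoint.

On a ribbon let $\xi=\int_0^xD/(\e\omega)\,dx$. Since $e_2+\vartheta e_1=f_2+\kappa^{-1}(q-1)f_1$, the background is $X_{f_1}=\kappa\p_\xi$, $X_{f_2}=\p_\xi$. The system \eqref{eq:oct} instead continues as
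\begin{equation}\label{eq:rib}
X_{f_1}=\kappa Y(\xi-\phi,z),\qquad X_{f_2}=\p_\xi.
\end{equation}
Here $Y$ is a smooth field on the cylinder $(\R/\Z)\times\R\ni(\theta,z)$ that does not depend on $\kappa$ or $r$, and $Y=\p_\theta$ for $z$ outside the arc. If each half of the arc is the graph $t=t_+(s)$, then in the coordinates $s$ and $\psi=\theta+t_+(s)/\e$,
\[
Y=\e\p_s+\beta(s-s_0)b(\psi)\p_\psi.
\]

Choose a smooth nonincreasing $\psi_0(s)$ that equals $1/4$ for large $s$, is less than $1/2$ for $s\ge s_0$, and has negative derivative wherever $\beta(s-s_0)=0$. Since $t_+=1-s$ for $s\ll0$, it can be arranged that $\psi_0-t_+/\e$ is a constant in $\frac12+\Z$ there. Along the graph $\psi=\psi_0(s)$,
\[
Y(\psi-\psi_0)=\beta(s-s_0)b(\psi_0)-\e\psi_0'>0.
\]
The two copies of this graph therefore extend to a graph over the $z$-axis that is transverse to $Y$ and equals $\{\theta=1/2\}$ outside the arc. Straighten it, and then straighten a flow box around it. This gives an isotopy $G_a$ of the cylinder, $0\le a\le1$, compactly supported in $|z|<1$, with $G_0=\mathrm{id}$ and $(G_1)_*Y=\p_\theta$ near $\theta=1/2$.

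The \concept{plug} is the field $P$ on $\R^2$ equal to $(G_1)_*Y$ on the \concept{cell} $|\theta|\le1/2$ and to $\p_\theta$ elsewhere. Then $P-\p_\theta$ is supported in $[-\theta_1,\theta_1]\times[-1,1]$ for some $\theta_1<1/2$.

Shrinking a field by a homothety does not shrink its derivative. The next lemma, which is the reason for the cubic zeros of $b$ and of $\p_s$, lets small copies of $P$ accumulate in a $C^1$ field.

\begin{Lem}\label{lem:plug}
There is a smooth family $F_a$, $a\ge0$, of diffeomorphisms of $\R^2$, supported in a fixed compact set for bounded $a$, such that $F_0=\mathrm{id}$ and $\sup|\nabla((F_a)_*P)|=O_\e(e^{-a})$.
\end{Lem}

\begin{proof}
The first step is to find a field $Q$ with $[Q,P]=-P$. This is a linear differential equation along the orbits of $P$. Near $w=0$ one has $Y=b(\psi)\p_\psi-\e w^3\p_w$, and
\[
Q_0=-\frac{\sin2\pi\psi\,\cos2\pi\psi}{2\pi(1+\cos^22\pi\psi)}\,\p_\psi-\frac w2\,\p_w
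\]
satisfies $[Q_0,Y]=-Y$. Let $\Omega$ be the part of the open cell corresponding to $|w|<w_0$, with $w_0$ small. Since $|w|$ does not increase along orbits, each orbit meets $\Omega$ in an interval, possibly empty. So $Q_0$ gives a solution on the saturation of $\Omega$. A second solution $Q_1$ is defined on the orbits that leave the cell through $\theta=1/2$, by extending $\theta\p_\theta+z\p_z$ from $\theta\ge1/2$.

An orbit that stays in the cell for all positive time enters $\Omega$. An orbit that leaves at a point other than $w=0$ has crossed the whole cell, because $Y\theta=1$ for $s\ll0$ and outside the arc. The crossing time is bounded if the exit point stays away from $w=0$. Take a smooth function of the exit point that equals $0$ near $w=0$ and $1$ off $|w|<w_0/2$. By these observations it extends, by zero on the remaining orbits, to a smooth first integral $\alpha$. Put $Q=(1-\alpha)Q_0+\alpha Q_1$.

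The difference $Q-\theta\p_\theta-z\p_z$ vanishes for $|z|\ge1$ and is independent of $\theta$ on each side of the cell. Hence $Q$ has a complete flow $\Phi^a$, and $\Psi_a=e^a\Phi^{-a}$ satisfies
\[
(\Psi_a)_*P=P(e^{-a}\,\cdot\,).
\]
For bounded $a$, the map $\Psi_a$ is the identity for large $|z|$ and commutes with $\theta$-translations for large $|\theta|$. Set
\[
F_a(\theta,z)=\Psi_{a\beta(2-|\theta|/L)}(\theta,z).
\]
For large $L$ this is a compactly supported local diffeomorphism, hence a diffeomorphism. It equals $\Psi_a$ on $|\theta|\le L$. On $|\theta|\ge L$ it sends $P=\p_\theta$ to a field whose derivative tends to zero as $L\to\infty$, locally uniformly in $a$. A sufficiently large smooth $L=L(a)$ completes the proof.
\end{proof}

\subsection{Inserting the plugs}\label{sec:insert}

\subsubsection*{Step 1: the start of a ribbon}
Begin with \eqref{eq:rib} on the whole ribbon. Lift $G_a$ to the plane and push the $Z_v$ forward by
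\[
(\xi,z)\longmapsto G_{\beta(\xi/L)}(\xi-\phi,z)+(\phi,0),
\]
leaving the fiber coordinates fixed. For large $L=L(\e)$ this is a diffeomorphism. Afterward $X_{f_1}-\kappa\p_\xi$ and $X_{f_2}-\p_\xi$ are supported in $|z|\le1$, with $C^1$ norms $O_\e(\kappa)$ and $O(\e^2)$ in the coordinates $(\xi,z,\phi)$. For $\xi$ beyond a bound depending only on $\e$, the system is \eqref{eq:rib} with $Y$ replaced by a periodic row of plugs. This range contains $x\ge1$ when $r$ is small.

Next let $m(z)$ be smooth and nondecreasing, with $m=0$ on $[-1,1]$ and $m(z)=z$ for $|z|\ge3/2$. Push forward by
\[
(x,z)\longmapsto(x,z'),\qquad z'=\omega z+(1-\omega)m(z).
\]
As functions of $(x,z')$, the coordinates $z$ and $\xi$ have derivatives $O(1/\omega)$ and $O(1/(\e\omega))$. The field $\p_\xi$ becomes $\e\omega(\p_x+\omega'(z-m(z))\p_{z'})$, which thus has $C^1$ size $O(\e)$. On $|z|\le1$ the field $\p_z$ becomes $\omega\p_{z'}$. So a field supported there, with $C^1$ norm $M$ in $(\xi,z,\phi)$, acquires size $O(M/\e)$.

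For small $\kappa$ the system therefore has size $O(\e)$ on $x\le2$. Rename $z'$ as $z$. For $x\ge1$ the last map does not depend on $x$, so the system there is the background with plugs inserted in the coordinates $(\xi,z/r)$.

\subsubsection*{Step 2: spacing}
Choose an increasing function $\Theta(\xi)$ with $\Theta=\xi$ for $x\le2$ and $1/\Theta'=q$ for $x\ge3$. For $2\le x\le3$ let $1/\Theta'$ be within $O(\kappa)$ of $1$ in the $C^1$ norm with respect to $x$. This range has $\xi$-length $1/(\e r)$, so for small $r$ the value of $\Theta$ modulo $1$ at $x=3$ can be prescribed.

For $x\ge1$, move the centers of the plugs to the points $\xi_0(\phi)$ where $\Theta(\xi_0)\equiv\phi\pmod1$. Let a dot denote $d/d\phi$, and let $\hat P$ be $P$ read in the coordinates $(\xi-\xi_0,z/r)$. Near each center put
\begin{equation}\label{eq:space}
X_{f_1}=\kappa\hat P,\qquad X_{f_2}=\dot\xi_0\p_\xi+(1-\dot\xi_0)\hat P.
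\end{equation}
This is a system, since $\p_{f_2}+\dot\xi_0\p_\xi$ commutes with $\hat P$ and $Z_{f_1}\phi=0$. It equals the background outside the plugs and is unchanged for $x\le2$.

\subsubsection*{Step 3: reshaping}
Far along a ribbon the plugs are too thin to be $C^1$ small, so each is conjugated inside a larger box. Let $x_0,u_0,\vartheta_0$ be the coordinates of its center. Put
\[
R=1+\log(1+\kappa x_0),\qquad\lambda=\frac{u_0\log^2u_0}{1+\kappa u_0}\quad(x_0\ge5),
\]
and let $\lambda\ge1$ interpolate smoothly to $\lambda=1$ for $x_0\le4$. Extend $\xi$ beyond the lifted ribbon as a function of $\vartheta$, and $z$ as an affine function of $y$. Use the chart
\[
\theta=\xi-\xi_0,\qquad\eta=\frac z{r\lambda}.
\]
Fix $\theta_2\in(\theta_1,1/2)$. The \concept{box} of the plug is $\{|\theta|\le\theta_2R,\ |\eta|\le2R\}$. Below, $O^*(g)$ denotes a quantity bounded by $Cg\log^Cu$, where $C$ may depend on $\e$ and $\kappa$ but not on $r$.

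The boxes can be made disjoint. Consecutive centers on one lifted ribbon are at $\xi$-distance at least $(1-O(\kappa))R$, so their boxes are disjoint for small $\kappa$. A box has $y$-width $O^*(r)$. Consequently:
\begin{equation}\label{eq:far}
\text{if a box leaves its ribbon, then }1/r=O^*(1)\text{ on it.}
\end{equation}
On such boxes $u$ is as large as desired for small $r$, and in particular $\zeta=1$.

Let $n=1/(\e r)$. Take one fiber coordinate $\phi$ over the lifted collar, so that $T$ acts by $\phi\mapsto\phi+\nu$ for a constant $\nu$. This constant is the same on both sides of the curve. Choose $r$ with $n-\nu\equiv\sqrt2\pmod1$.

Suppose that the collar has $I$ ribbons, and fix a lift of each. Where $\zeta=1$ one has $d\Theta/d\vartheta=n$. By the freedom in Step 2, it can be arranged that the centers on the $T^j$-translate of the $i$th lift are given there by
\[
n\vartheta_0\equiv\phi+i/I+j\sqrt2\pmod1.
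\]
A box has $\vartheta$-width $n^{-1}O^*(1/u)$. If boxes with labels $(i,j)\ne(i',j')$ met, then $|j-j'|=O^*(1)$, and $(i-i')/I+(j-j')\sqrt2$ would be within $O^*(1/u)$ of an integer. But that distance is at least $c/(1+|j-j'|)$ for some $c=c(I)>0$, because $\sqrt2$ is a quadratic irrational. By \eqref{eq:far} this is impossible for small $r$.

Take cutoffs $\chi_1,\chi_2$ equal to $1$ on $[-\theta_1,\theta_1]$, $[-1,1]$ and supported in $(-\theta_2,\theta_2)$, $(-2,2)$ respectively. Let $K$ be the time-$\log\lambda$ map of $\chi_1(\theta/R)\chi_2(\eta/R)\eta\p_\eta$. It multiplies $\eta$ by $\lambda$ on the support of $\hat P-\p_\theta$.

Let $a=a(x_0)$ be smooth, independent of $r$, zero on a long initial interval, and tend to infinity so slowly that, where $a>0$:
\begin{itemize}
\item $F_a$ is supported in $[-\theta_1R,\theta_1R]^2$;
\item the derivatives of orders $1$ to $3$ of $(a,\theta,\eta)\mapsto F_a^{\pm1}(\theta,\eta)$ are at most $\log u_0$;
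\item $|a'|$ and $|a''|$ are at most $1/u_0$.
\end{itemize}
Push the $Z_v$ forward by $H=F_a\circ K$ in every box, leaving the fiber coordinates fixed. This is conjugation by a diffeomorphism of $\pi^{-1}(S\setminus\Gamma)$, so the result is a smooth system there.

\subsubsection*{Step 4: estimates}
In the chart of a box,
\[
H_*\hat P=(F_a)_*P+\frac{\log\lambda}R\,\chi_1'(\theta/R)\chi_2(\eta/R)\,\eta\p_\eta.
\]
Since $\lambda\le\kappa^{-1}\log^2u_0$, Lemma~\ref{lem:plug} gives
\begin{equation}\label{eq:small}
|\nabla(H_*\hat P)|=O_\e\Bigl(e^{-a}+\frac{\log\lambda}R\Bigr)=O_\e\Bigl(\log\frac1\kappa\Bigr),
\end{equation}
and the middle expression tends to zero as $x_0\to\infty$. The derivatives of $H^{\pm1}$ up to order $3$ are $O^*(1)$, and those among them involving $x_0$ once or twice are $O^*(1/u)$. For $K$ this holds because it is the time-$\log\lambda$ map of a field with bounded derivatives, and $\lambda=O^*(1)$.

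Let $U'=U-k\p_\theta$, with $U$ the background field. It vanishes on the ribbon. In a box that leaves the ribbon,
\[
U'=k\Bigl(\frac{q|_{z=0}}q-1\Bigr)\p_\theta-\frac{\e kN}{qr\lambda}\,\frac{dz}{dy}\,\p_\eta.
\]
By \eqref{eq:far}, $U'$ and its first derivatives in the chart are $O^*(1/u)$.

Before Step 3, the system in a box is
\begin{align*}
X_{e_1}&=k\hat P+U',\\
X_{e_2}+\vartheta_0X_{e_1}&=\dot\xi_0\p_\xi+\bigl(q(x_0)-\dot\xi_0\bigr)\hat P+(\vartheta_0-\vartheta)U'.
\end{align*}
The field $\p_{e_2}+\vartheta_0\p_{e_1}+\dot\xi_0\p_\xi$ preserves $\theta$ and $z$, and moves $x_0$ at speed $O(r)$. So after Step 3 the differences between these two fields and their background values are sums of the following terms, each supported in the box.
\begin{enumerate}
\item The term $k(H_*\hat P-\p_\theta)$, estimated by \eqref{eq:small}.
\item The term $(q(x_0)-\dot\xi_0)(\hat P-\p_\theta)$. It occurs only for $x_0\le3$, where $H=\mathrm{id}$, and has derivative $O_\e(\kappa)$.
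\item A term due to the dependence of $H$ and $\lambda$ on $x_0$, with derivative $O^*(r/u)$.
\item The changes in $U'$ and $(\vartheta_0-\vartheta)U'$. They occur only in the boxes of \eqref{eq:far} and have derivative $O^*(1/u)$.
\end{enumerate}
These derivatives are taken in $(\theta,\eta)$. The $x_0$-derivative of each term is $O^*(1)$.

To pass from the chart to the surface, note that $\p_\theta=(\e r/D)\p_x$, with $D$ evaluated on the ribbon, and that $\p_\eta$ is a fixed multiple of $r\lambda\p_y$. The choice of $\lambda$ makes $D\lambda\varrho\asymp1$ on the box. A term with derivative at most $M$ has components $O(RM)$, and $R$ and $\dot\xi_0$ are $O(D)$. Substitution in \eqref{eq:norm} shows that, for small $r$, such a term has $C^1$ size
\[
O(M/\e)+O^*(r/u).
\]

Choose $\kappa$ so that terms (1) and (2) have $M\le\e^2$, and then choose $r$ small. The difference from the background then has size $O(\e)$. Moreover, it and its first derivatives tend to zero as $u\to\infty$, so it extends by zero as a $C^1$ field over $\Gamma$. Commutation persists there by continuity. This is the required $C^1$ system of size $O(\e)$ over $S$.

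\subsection{There are no compact leaves}\label{sec:leaves}

In both cases $\pi^{-1}(\Gamma)$ is a union of leaves. In the hyperbolic case such a leaf contains an orbit of $\p_{e_2}$, which is dense in a fiber. If the leaf were compact it would contain that fiber, contradicting $X_{e_1}\ne0$. In the parabolic case these leaves are preimages of orbits of $\p_\phi+n^{-1}\p_\vartheta$ on a $2$-torus. The return map is the rotation by $n-\nu$, which is irrational, so they are not compact either.

Suppose that a compact leaf lies over $S\setminus\Gamma$. Step 3 is a conjugation and may be ignored. In a collar the function $x$ has no critical point along leaves. This follows from $X_{e_1}x>0$ in the hyperbolic case, and from \eqref{eq:dual}, Step 1 and \eqref{eq:space} in the parabolic case. So $x$ cannot attain a maximum on the leaf, which therefore lies over the interior of $S_0$.

The sides of the bands are invariant, so the leaf lies over one band, one open hexagon or one open octagon. There $\tau$, a linear coordinate, or $t$, respectively, has no critical point along leaves. This contradicts compactness and proves Theorem~\ref{th:main}. \qed

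\section{Questions}\label{sec:questions}

In the parabolic case the foliations constructed above are smooth off $\pi^{-1}(\Gamma)$, but only $C^1$ regularity is obtained along it. Does every $C^2$ foliation sufficiently close to such a fibration have a compact leaf?

Orientability enters through the supply of good curves in Lemmas~\ref{lem:curve} and~\ref{lem:cut}. Does Theorem~\ref{th:class} hold for monodromy in $GL_2(\Z)$, or over nonorientable surfaces?

For fibers $T^m$ with $m\ge3$, a matrix of infinite order need not have a real eigenvalue, and the spirals then have no evident curve on which to accumulate. Is finiteness of the monodromy still necessary for $C^1$ stability?

\end{document}
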